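\documentclass[reqno,centertags,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\sgn}{sgn}
\DeclarePairedDelimiter{\nm}{\|}{\|}
\DeclarePairedDelimiter{\gen}{\langle}{\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Blow-up in the 1D IPM model via sublevel sets]{Finite time blow-up in the 1D porous media model via the length of sublevel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kiselev and Sarsam on finite time blow-up in their 1D model of the incompressible porous media (IPM) equation. The proof follows the lengths of the sublevel sets of the density. Translation invariance and a rearrangement give a lower bound on how fast these sets shrink, and a Riccati inequality follows. No symmetry, monotonicity, or weighted inequality is used. As a result, every nonconstant smooth periodic solution blows up, with an explicit bound on its lifespan.
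\end{abstract}

\subjclass[2020]{35B44, 35Q35, 76S05}
\keywords{one-dimensional fluid model, singularity formation, IPM equation, rearrangement}
\maketitle

\section{Introduction}

\subsection{Background and main results}

The 2D incompressible porous media (IPM) equation describes a density carried by an incompressible flow that obeys Darcy's law under gravity. To model the boundary trace of a solution concentrated in a layer of thickness $a$ along the edge of a periodic half-plane, Kiselev and Sarsam \cite{KS} introduced the equation
\begin{equation}\label{eq_model}
\partial_t \rho + u\,\partial_x \rho = 0, \qquad u = gH_a\rho, \qquad \rho(\cdot,0) = \rho_0
\end{equation}
on the circle $\T = \R/2\pi\mathbb{Z}$. Here $a,g>0$ are constants and
\begin{equation}\label{eq_Ha}
H_af(x) := P.V.\int_\R f(x-y)K_a(y)\,dy, \qquad K_a(y) := \frac{a^2}{\pi y(y^2+a^2)}.
\end{equation}
They proved \cite[Theorem 1.2]{KS} that the solution blows up in finite time if $\rho_0\not\equiv0$ is smooth, nonnegative, even, nondecreasing on $[0,\pi)$, and zero at the origin.

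As $a\to\infty$, the operator $H_a$ becomes the Hilbert transform and (\ref{eq_model}) becomes, up to a sign, the C\'ordoba-C\'ordoba-Fontelos (CCF) equation. Blow-up for CCF was first obtained from weighted integral inequalities for the Hilbert transform \cite{CCF05,CCF06}, which were later given real-variable proofs in \cite{K10,LR20}. Silvestre and Vicol \cite{SV16} gave four further proofs of blow-up, based on Hilbert transform identities, telescoping sums, De Giorgi iteration, and barriers.

The existing proofs for (\ref{eq_model}) adapt some of these methods. The one in \cite{KS} propagates evenness and monotonicity, bounds $H_a\rho$ by an integral against a logarithmic kernel, establishes three monotonicity properties of that kernel by computation, and concludes with a weighted inequality from \cite{K10}. Liu and Zhang \cite{LZ25} treat even data on the real line by weighted inequalities and by telescoping sums, and Zhang \cite{Z26a,Z26b} treats radial data for a multi-dimensional version.

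In this note we replace all of these steps by one elementary estimate on sublevel sets. To keep the presentation self-contained, we first reprove the local theory of \cite{KS} in Section \ref{sec_LWP}, in the following form.

\begin{theorem}\label{thm_LWP}
Let $a,g>0$ and $\rho_0\in C^\infty(\T)$. Then (\ref{eq_model}) has a unique maximal solution $\rho\in C^\infty(\T\times[0,T_*))$. Its lifespan $T_*\in(0,\infty]$ satisfies $T_*\ge c/(1+\nm{\rho_0''}_2)$, where $c>0$ depends only on $a$ and $g$.
\end{theorem}

The main result, proved in Section \ref{sec_FTBU}, is the following.

\begin{theorem}\label{thm_FTBU}
Let $a,g>0$ and let $\rho_0\in C^\infty(\T)$ be nonconstant, with minimum $m$ and maximum $M$. Then $T_*<\infty$, the solution is smooth and satisfies $m\le\rho\le M$ for $0\le t<T_*$, and
\begin{equation}\label{eq_BKM}
\lim_{t\to T_*}\int_0^t\nm{\partial_x\rho(\cdot,\tau)}_\infty\,d\tau=\infty.
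\end{equation}
Moreover,
\begin{equation}\label{eq_lifespan}
\frac{1}{T_*}\ \ge\ g\int_m^M\Big[K_a\big(\tfrac12|\{\rho_0<s\}|\big)-K_a(\pi)\Big]\,ds\ >\ 0.
\end{equation}
\end{theorem}

The data considered in \cite{KS} are nonconstant and have $m=0$, so Theorem \ref{thm_FTBU} contains \cite[Theorem 1.2]{KS} in full.

The idea is as follows. The sublevel sets $\{\rho<s\}$ move with the flow, and each is compressed by the density lying above level $s$. Even in the least favorable arrangement, the level $r>s$ contributes a rate of compression
\[
v(r,t)=K_a\big(\tfrac12|\{\rho(\cdot,t)<r\}|\big)-K_a(\pi),
\]
up to a factor $2g$. This gives the closed inequality
\[
\partial_tv(s,t)\ge 2g\,v(s,t)\int_s^Mv(r,t)\,dr,
\]
and integrating in $s$ gives $J'\ge gJ^2$ for $J=\int v\,ds$.

\begin{remark}
The closest earlier argument is the De Giorgi proof for CCF in \cite{SV16}, carried over to compact manifolds for data with small $L^1$ norm in \cite{AM22}. It also works level by level and needs no symmetry, but it goes through an $\dot H^{1/2}$ energy inequality, interpolation, and an iteration. The individual tools used here are known. Integrating a nonlocal operator over a level set is standard in symmetrization theory; see \cite{FV21}. Our rearrangement step is the bathtub principle \cite[Theorem 1.14]{LL01}, used as in the lemma of Savin and Valdinoci recorded in \cite[Lemma 6.1]{DPV12}. An equation of the form $\partial_tv=v\int_s^\infty v$, which integrates to a Riccati equation, also underlies the fundamental model of Elgindi \cite{E21}. What appears to be new is that the lengths of the sublevel sets of (\ref{eq_model}) obey such an inequality.
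\end{remark}

\subsection{Notation}

Functions on $\T$ are identified with $2\pi$-periodic functions on $\R$. We write $|E|$ for the Lebesgue measure of $E\subseteq\T$, so that $|\T|=2\pi$, and set $z_+:=\max\{z,0\}$. The norm of $L^p(\T)$ is $\nm{\cdot}_p$ and the inner product of $L^2(\T)$ is $\gen{\cdot,\cdot}$, always in the space variable. The constants $a,g>0$ are fixed throughout. Implicit constants in $\lesssim$ may depend on them and on the order of differentiation.

\section{Properties of \texorpdfstring{$H_a$}{Ha}}\label{sec_Ha}

Since $K_a$ is odd, for $f\in C^\infty(\T)$ we have
\begin{equation}\label{eq_HaOdd}
H_af(x)=\int_0^\infty\big(f(x-y)-f(x+y)\big)K_a(y)\,dy.
\end{equation}
The integral converges absolutely, $H_af$ is smooth, and $H_a$ commutes with $\partial_x$. Define
\[
L_a(y):=-K_a'(y)=\frac{K_a(y)}{y}+\frac{2a^2}{\pi(y^2+a^2)^2},\qquad y\ne0.
\]
From this formula we read off that
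\begin{equation}\label{eq_La}
L_a\text{ is even, positive, and decreasing in }|y|,\qquad yL_a(y)\ge K_a(y)>0\quad\text{for }y>0.
\end{equation}

\begin{lemma}\label{lem_Ha}
Every $f\in C^\infty(\T)$ satisfies
\begin{gather}
-\partial_xH_af(x)=\int_0^\infty\big(f(x+y)+f(x-y)-2f(x)\big)L_a(y)\,dy,\label{eq_dHa}\\
\nm{H_af}_2\le\nm{f}_2,\qquad \nm{H_af}_\infty\lesssim1+\nm{f}_\infty\log\big(e+\nm{f'}_2^2\big).\label{eq_HaBounds}
\end{gather}
\end{lemma}

\begin{proof}
Put $D(y):=f(x+y)+f(x-y)-2f(x)$. Applying (\ref{eq_HaOdd}) to $f'$ gives $-\partial_xH_af(x)=\int_0^\infty D'K_a\,dy$. Since $|D(y)|\le C_f\min\{y^2,1\}$, we may integrate by parts with no boundary terms, which gives (\ref{eq_dHa}).

Next, $\pi K_a(y)=1/y-y/(y^2+a^2)$, and for $n>0$ the integrals of these two terms against $\sin(ny)$ over $(0,\infty)$ are $\pi/2$ and $\pi e^{-an}/2$. Hence $H_ae^{inx}=-i\sgn(n)(1-e^{-a|n|})e^{inx}$, and the $L^2$ bound follows from Parseval's identity.

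Finally, split (\ref{eq_HaOdd}) at $y=\delta\in(0,1)$. Bound the difference of $f$ by $\sqrt{2y}\,\nm{f'}_2$ for $y<\delta$ and by $2\nm f_\infty$ for $y>\delta$. As $K_a(y)\lesssim\min\{y^{-1},y^{-3}\}$, we get
\[
\nm{H_af}_\infty\lesssim\sqrt\delta\,\nm{f'}_2+\nm f_\infty\big(1+\log(1/\delta)\big).
\]
Now take $\delta=(e+\nm{f'}_2^2)^{-1}$.
\end{proof}

The blow-up mechanism uses only (\ref{eq_La}) and (\ref{eq_dHa}). The bounds (\ref{eq_HaBounds}) serve only for local existence and continuation.

\section{Local well-posedness}\label{sec_LWP}

This section is the usual energy method. Write $X_k(t):=\nm{\partial_x^k\rho(\cdot,t)}_2$.

\begin{lemma}\label{lem_energy}
A smooth solution of (\ref{eq_model}) satisfies
\begin{equation}\label{eq_energy}
\frac{d}{dt}X_2^2\lesssim\big(\nm{\partial_xu}_\infty+\nm{\partial_x\rho}_\infty\big)X_2^2\lesssim X_2^3,\qquad \frac{d}{dt}X_k^2\lesssim X_{k-1}X_k^2\quad(k\ge3).
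\end{equation}
\end{lemma}

\begin{proof}
A function $h$ of mean zero obeys $\nm h_2\lesssim\nm h_\infty\lesssim\nm{h'}_2$. Together with (\ref{eq_HaBounds}), this gives $\nm{\partial_x^ju}_2\lesssim X_k$ for $1\le j\le k$, and $\nm{\partial_x^ju}_\infty+\nm{\partial_x^j\rho}_\infty\lesssim X_k$ for $1\le j<k$. For $k\ge2$, the Leibniz rule and an integration by parts give
\[
\frac12\frac{d}{dt}X_k^2=\frac12\gen{\partial_xu,\ (\partial_x^k\rho)^2}-\sum_{j=1}^k\binom kj\gen{\partial_x^ju\;\partial_x^{k+1-j}\rho,\ \partial_x^k\rho}.
\]
The first term and the terms $j=1$ and $j=k$ are $\lesssim(\nm{\partial_xu}_\infty+\nm{\partial_x\rho}_\infty)X_k^2\lesssim X_2X_k^2$. For $2\le j\le k-1$ we use $\nm{\partial_x^ju}_2\lesssim X_{k-1}$ and $\nm{\partial_x^{k+1-j}\rho}_\infty\lesssim X_k$. Since $X_2\lesssim X_{k-1}$ for $k\ge3$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_LWP}]
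Let $P_N$ be the orthogonal projection onto trigonometric polynomials of degree at most $N$, and solve the ODE
\[
\partial_t\rho^N=-gP_N(H_a\rho^N\,\partial_x\rho^N),\qquad\rho^N(\cdot,0)=P_N\rho_0.
\]
Because $P_N$ is self-adjoint, commutes with $\partial_x$, and fixes $\rho^N$, the proof of (\ref{eq_energy}) applies to $\rho^N$. The first estimate there bounds $X_2$ uniformly in $N$ up to a time $T_0=c/(1+\nm{\rho_0''}_2)$. The second then bounds each $X_k$ on $[0,T_0]$, by induction and Gr\"onwall's inequality. The time derivative of the mean of $\rho^N$ is $O(X_1^2)$, since $H_a$ annihilates constants. So $\rho^N$ exists on $[0,T_0]$, and each $\partial_x^k\rho^N$ and $\partial_t\partial_x^k\rho^N$ is bounded uniformly in $N$. By the Arzel\`a-Ascoli theorem, a subsequence converges in $C([0,T_0];C^k(\T))$ for every $k$. The limit solves (\ref{eq_model}), and the equation shows that it is smooth in time as well.

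If $\rho$ and $\widetilde\rho$ are two smooth solutions, then $w:=\rho-\widetilde\rho$ satisfies $\partial_tw+u\,\partial_xw+gH_aw\,\partial_x\widetilde\rho=0$. Therefore
\[
\frac{d}{dt}\nm w_2^2\le\big(\nm{\partial_xu}_\infty+2g\nm{\partial_x\widetilde\rho}_\infty\big)\nm w_2^2,
\]
which gives uniqueness. Local solutions thus glue to a unique maximal one, with $T_*\ge T_0$.
\end{proof}

\section{Finite time blow-up for smooth data}\label{sec_FTBU}

We begin with the continuation criterion, which is proved by the classical argument of Beale, Kato, and Majda \cite{BKM84}. See \cite{D08} for its counterpart for CCF.

\begin{proposition}\label{prop_BKM}
If $T_*<\infty$, then (\ref{eq_BKM}) holds.
\end{proposition}

\begin{proof}
Restarting the solution at time $t$ gives $T_*-t\ge c/(1+X_2(t))$, so $Y:=e+X_2^2$ tends to infinity as $t\to T_*$. By (\ref{eq_energy}) and (\ref{eq_HaBounds}) with $f=\partial_x\rho$, we have $(\log\log Y)'\lesssim1+\nm{\partial_x\rho}_\infty$. Integrating in time proves the claim.
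\end{proof}

It remains to show that $T_*$ is finite. Let $f\in C^\infty(\T)$ have minimum $m$ and maximum $M>m$. For $m<s<M$, define
\[
E_f(s):=\{x\in\T:f(x)<s\},\qquad\ell_f(s):=\tfrac12|E_f(s)|,\qquad v_f(s):=K_a(\ell_f(s))-K_a(\pi).
\]
By continuity of $f$ we have $0<\ell_f(s)<\pi$, and hence $0<v_f(s)<\infty$. When $f=\rho(\cdot,t)$, we write $E(s,t)$, $\ell(s,t)$, and $v(s,t)$.

\begin{lemma}\label{lem_flow}
Let $\rho_0$ be as in Theorem \ref{thm_FTBU}. For $0\le t<T_*$, the function $\rho(\cdot,t)$ has range $[m,M]$. For each $s\in(m,M)$, the function $\ell(s,\cdot)$ is $C^1$ and
\[
\partial_t\ell(s,t)=\frac12\int_{E(s,t)}\partial_xu(x,t)\,dx.
\]
\end{lemma}

\begin{proof}
The flow map $\Phi_t$ of $u$ is an orientation-preserving diffeomorphism of $\T$, and $\rho(\Phi_t(x),t)=\rho_0(x)$. So the range is preserved, $E(s,t)=\Phi_t(E(s,0))$, and $2\ell(s,t)=\int_{E(s,0)}\partial_x\Phi_t\,dx$. Differentiate this using $\partial_t\partial_x\Phi_t=\partial_xu(\Phi_t,t)\,\partial_x\Phi_t$, and change variables back.
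\end{proof}

The key estimate bounds the integral in Lemma \ref{lem_flow} in terms of the lengths of the higher sublevel sets alone.

\begin{proposition}\label{prop_key}
For $f$ as above and $m<s<M$,
\begin{equation}\label{eq_key}
-\int_{E_f(s)}\partial_xH_af(x)\,dx\ \ge\ 4\,\ell_f(s)\int_s^Mv_f(r)\,dr.
\end{equation}
\end{proposition}

We deduce the main theorem first and prove the proposition afterwards.

\begin{proof}[Proof of Theorem \ref{thm_FTBU}]
Lemma \ref{lem_flow} and Proposition \ref{prop_key} give $-\partial_t\ell(s,t)\ge2g\,\ell(s,t)\int_s^Mv(r,t)\,dr$. By (\ref{eq_La}) we have $\ell L_a(\ell)\ge K_a(\ell)\ge v$, and therefore
\begin{equation}\label{eq_v}
\partial_tv(s,t)=-L_a(\ell(s,t))\,\partial_t\ell(s,t)\ \ge\ 2g\,v(s,t)\int_s^Mv(r,t)\,dr.
\end{equation}
Fix $b\in(m,M)$ and set
\[
J(t):=\int_b^Mv(s,t)\,ds>0.
\]
For $s\ge b$ we have $\ell(s,t)\ge\ell(b,t)>0$ and $|\partial_t\ell|\le\pi\nm{\partial_xu}_\infty$. Thus $v$ and $\partial_tv$ are bounded on $[b,M)\times[0,T]$ for each $T<T_*$. It follows that $J$ is finite and $C^1$ on $[0,T_*)$, and that we may differentiate under the integral. By (\ref{eq_v}),
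\[
J'(t)\ \ge\ 2g\iint_{b<s<r<M}v(s,t)\,v(r,t)\,dr\,ds\ =\ gJ(t)^2.
\]
Hence $0<1/J(t)\le1/J(0)-gt$ for all $t<T_*$, which forces $T_*\le1/(gJ(0))<\infty$. Letting $b\downarrow m$ gives (\ref{eq_lifespan}). Lemma \ref{lem_flow} gives $m\le\rho\le M$, and Proposition \ref{prop_BKM} gives (\ref{eq_BKM}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_key}]
Write $E:=E_f(s)$. For any $y\in\R$, translation invariance gives
\[
\int_E\big(s-f(x+y)\big)_+\,dx\le\int_\T(s-f(x))_+\,dx=\int_E(s-f(x))\,dx.
\]
Since $f(x+y)-s=(f(x+y)-s)_+-(s-f(x+y))_+$, this is the same as
\[
\int_E\big(f(x+y)-f(x)\big)\,dx\ \ge\ \int_E\big(f(x+y)-s\big)_+\,dx.
\]
Integrate (\ref{eq_dHa}) over $E$. The double integral converges absolutely, so we may integrate in $x$ first and apply the last inequality with $y$ and with $-y$. Discarding the nonnegative contribution of $|y|>\pi$, we obtain
\begin{equation}\label{eq_trunc}
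-\int_E\partial_xH_af\,dx\ \ge\ \int_E\int_{-\pi}^\pi\big(f(x+y)-s\big)_+L_a(y)\,dy\,dx.
\end{equation}

Now fix $x$, and let $F_r:=\{y\in[-\pi,\pi]:f(x+y)\ge r\}$ for $s<r<M$. By periodicity, $F_r$ has the same measure $2\pi-2\ell_f(r)$ as the set $F_r^*:=\{y:\ell_f(r)\le|y|\le\pi\}$. By (\ref{eq_La}), we have $L_a\ge L_a(\ell_f(r))$ on $F_r\setminus F_r^*$ and $L_a\le L_a(\ell_f(r))$ on $F_r^*\setminus F_r$. These two sets have equal measure, so
\[
\int_{F_r}L_a\,dy\ \ge\ \int_{F_r^*}L_a\,dy=2v_f(r).
\]
As $(f(x+y)-s)_+=\int_s^M\chi_{F_r}(y)\,dr$, the inner integral in (\ref{eq_trunc}) is at least $2\int_s^Mv_f(r)\,dr$ for every $x$. Multiplying by $|E|=2\ell_f(s)$ gives (\ref{eq_key}).
\end{proof}

\begin{remark}
For the data of \cite{KS} the lifespan bound takes a simple form. For $y\in[0,\pi]$ and $0<s<M$, we then have $\ell(s,0)\le y$ exactly when $\rho_0(y)\ge s$. Writing $v(s,0)=\int_{\ell(s,0)}^\pi L_a\,dy$ and exchanging the integrals in (\ref{eq_lifespan}), we find
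\[
T_*\le\bigg(\frac{ga^2}{\pi}\int_0^\pi\frac{3y^2+a^2}{y^2(y^2+a^2)^2}\,\rho_0(y)\,dy\bigg)^{-1}.
\]
\end{remark}

\end{document}
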